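# Logarithmic growth of the number of hidden quasi-normal modes in 1D open systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the transmission resonances (TRs) of a one-dimensional (1D) random stack, with multiple scattering included to all orders. Earlier work gave the ratio of the number of TRs to the number of quasi-normal modes (QNMs) as $\sqrt{2/5}$ for single scattering, and by a fitted formula beyond it. We prove that when the length $L$ greatly exceeds the localization length $\ell$, the ratio equals $1-(2\ell/L)[\ln(L/\ell)+A+o(1)]$, for weak and strong scatterers alike. The constant $A$ is found explicitly and takes the universal value $-0.67$ for weak scatterers. Hidden QNMs thus form a vanishing fraction of the spectrum, but their number per unit frequency grows without bound. We also prove that the ballistic limit of the ratio is Rice's constant $0.641$ rather than $\sqrt{2/5}\approx0.632$.

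---

An open wave system can be characterized by its quasi-normal modes (QNMs), which solve the wave equation with outgoing boundary conditions. It can also be characterized by its transmission resonances (TRs), the maxima of the transmission coefficient $T(k)$. In a homogeneous resonator the two sets match. Since modes are usually identified from measured spectra, it is important to know how many of them a spectrum misses.

Bliokh, Freilikher and Nori [1] found that in a disordered sample some QNMs, called strange or hidden, leave no peak. In the single-scattering approximation they obtained $N_{\rm res}/N_{\rm mod}=\sqrt{2/5}$ for the ratio of the numbers of TRs and QNMs. Further simulations and microwave measurements followed [2]. Eisenbach *et al.* [3] observed numerically that in a tight-binding wire the ratio rises to one in the localized regime. They traced the hidden modes to the edges and proposed a formula with one fitted parameter, in which the hidden fraction decays as $\ell/L$. We know of no derivation of the ratio beyond single scattering.

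More is known about the QNMs themselves. Their widths $\Gamma$ have a $1/\Gamma$ density over a wide range [4], and at weak disorder this density has been calculated from the reflection at complex frequency [5]. Narrow QNMs obey Poisson statistics [6]. These results do not give the number of peaks, because the visibility of a mode depends on its neighbours.

Here we obtain the first two terms of the hidden fraction in the localized regime, with no adjustable parameter, and also its exact ballistic limit. The physical picture is simple. A mode at distance $l$ from an edge has $\Gamma\sim e^{-l/\ell}/\ell$, and it is masked when $\Gamma$ exceeds the mode spacing $\pi/L$. Hidden modes therefore fill two surface layers of thickness $\ell\ln(L/\ell)$, which grows with the sample.

We consider the stack of Ref. [1]: $N+1$ scatterers between two leads, with real reflection coefficients $r_j=s\rho_j$ and separations $d_j$. The $\rho_j$ and the $d_j$ are two independent sequences of independent, identically distributed variables. We assume $0<s\le s_0<1$, $|\rho|\le1$, and $\langle|\rho|^{-\nu}\rangle<\infty$ for some $\nu\in(0,1)$. This includes the uniform distribution used in [1]. The ratio $d/d_0$, where $d_0=\langle d\rangle$, has a fixed continuous distribution on a compact subset of $(0,\infty)$. Put
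$$
\lambda=-\langle\ln(1-r^2)\rangle,\qquad \ell=d_0/\lambda,\qquad L=Nd_0,\qquad \tau=L/\ell ,
$$
so that $\langle\ln T\rangle\simeq-\tau$. As in [1], TRs and QNMs are counted in an interval $\Delta k\to\infty$.

Our main result is that, as $\tau\to\infty$ and uniformly in $s$,
$$
\frac{\langle N_{\rm res}\rangle}{\langle N_{\rm mod}\rangle}=1-\frac{2}{\tau}\big[\ln\tau+A(s)+o(1)\big]. \tag{1}
$$
The constant is
$$
A(s)=a(s)+\frac{\gamma-1-3\ln2}{2}+I,\qquad I=\int_1^2\langle\ln\chi(\sqrt y\,\xi)\rangle\,dy\approx0.157 . \tag{2}
$$
Here $\gamma$ is Euler's constant, $\chi(y)=\langle|y+\xi|\rangle$, and $\xi,\xi_0,\xi_1,\dots$ denote independent standard normal variables. The type of disorder enters only through
$$
a(s)=\frac{\langle{\rm Li}_2(r^2)+\frac12\ln^2(1-r^2)\rangle}{\lambda}-\lambda-\Big\langle\ln\Big(V+\frac{\lambda d_*}{d_0}\Big)\Big\rangle,\qquad
V=\frac{\lambda}{d_0}\sum_{j\ge1}d_jP_1\cdots P_j . \tag{3}
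$$
In this formula $P_j=(1-r_j^2)/|1+r_je^{i\theta_j}|^2$ with independent uniform phases $\theta_j$, and $d_*$ is an independent length with density $\Pr(d>y)/d_0$ at $y>0$. The variable $V$ is the scaled delay time of a semi-infinite sample. As $s\to0$, $a(s)\to a(0)\equiv1-\gamma$, and hence $A(0)\approx-0.67$.

In the opposite limit $\tau\to0$, $N\to\infty$, we prove that
$$
\frac{\langle N_{\rm res}\rangle}{\langle N_{\rm mod}\rangle}\to\frac{\pi}{4\sqrt3}\Big\langle\Big|\xi_1^2-\xi_2^2+\frac{2}{\sqrt5}\xi_2\xi_3\Big|\Big\rangle\approx0.641 . \tag{4}
$$
This number is due to Rice [7], who obtained it for the envelope of band-limited noise. The decimal values are not used in the proofs.

To derive Eq. (1), we take $L$ as the unit of length and write $C,c$ for positive constants independent of $s$ and $N$. It suffices to prove (1) along sequences $\tau\to\infty$, $s\to s_\infty\in[0,s_0]$, with $A(s_\infty)$ on the right. This implies both the continuity of $A$ and the uniformity.

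The $d_j$ are almost surely rationally independent, so the phases $2kd_j$ are equidistributed as $\Delta k\to\infty$. The number of maxima in a unit interval is a bounded function of these phases with subanalytic level sets. It is therefore Riemann integrable, and Weyl's theorem allows us to add an independent uniform phase $\theta_j$ to the round trip in each layer. The problem becomes stationary in $k$. The required ratio is $\pi n_{\rm res}$, where $n_{\rm res}$ is the mean density of TRs.

Let $t$, $R_-$ and $R_+$ be the amplitudes of transmission and of left and right reflection at $z=k+i\eta$. For $\eta>0$ they are analytic and bounded by one. Joining two blocks $X$ and $Y$ gives
$$
t^{XY}=\frac{t^Xt^Y}{1-u},\qquad R_-^{XY}=R_-^X+\frac{(t^X)^2R_-^Y}{1-u},\qquad u=R_+^XR_-^Y . \tag{5}
$$
The phase of $u$ is uniform, so $\Pr(|1-u|<y)\le Cy$. The Schwarz–Pick inequality gives $|u'|\le(1-|u|^2)/2\eta$, where the prime denotes $d/dz$.

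We use the Cartwright–Levinson theorem [8] in the following form. The Fourier transform of a distribution whose support spans $[-\Lambda,\Lambda]$ has $\Lambda/\pi$ zeros per unit length, and is proportional to the symmetric product over its zeros. This applies to $1/t$, with $\Lambda=\sum d_j$. Its zeros $z_n=k_n-i\Gamma_n$, $\Gamma_n>0$, are the QNMs. By unitarity, $B\equiv t^2-R_-R_+=t(z)/\overline{t(\bar z)}$. Hence
$$
F\equiv\frac{t'}{t}=\sum_n\frac1{z_n-z},\qquad h\equiv-\ln|B|=\sum_n\ln\Big|\frac{z-z_n}{z-\bar z_n}\Big| , \tag{6}
$$
and ${\rm Im}\,F>0$ for $\eta\ge0$. The analytic continuation of $T$ is $t^2/B$. A TR is a real point at which
$$
G\equiv-\frac{T'}{2T}=-F+\frac{B'}{2B}=\sum_n\frac{z-k_n}{(z-k_n)^2+\Gamma_n^2} \tag{7}
$$
changes from negative to positive.

The zeros of $(1/T)'$ have mean density $2/\pi$. Maxima and minima of $T$ alternate, and nonreal zeros come in conjugate pairs. The mean density $n_{\rm c}$ of its zeros in the upper half-plane therefore satisfies
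$$
n_{\rm res}+n_{\rm c}\le1/\pi . \tag{8}
$$
We shall bound both terms from below, by attaching to almost every QNM either a TR or a complex zero. The two bounds will saturate (8). Three ingredients are needed: an estimate for close pairs of modes, the reflection from a semi-infinite medium, and the decoupling of the edges from the bulk.

The first ingredient is an estimate of Minami type (compare [9]). For any block of length $\Lambda$, averaging over the phases alone,
$$
\langle|F-i\Lambda|^2\rangle\le\frac{2\Lambda}{\eta},\qquad
\big\langle(\eta|F-i\Lambda|-\tfrac98)_+^2\big\rangle\le128(\eta\Lambda)^2 . \tag{9}
$$
In particular, $\langle\eta|F|;\ \eta|F|>4/3\rangle\le C(\eta\Lambda)^2$, where the semicolon restricts the average to the stated event.

To prove (9), cut the block at depth $l$ and close it there by an ideal mirror. Let $f=t'/t$ for the open piece, and let $u$ be its right reflection amplitude, including the uniform phase of the current layer. By (5), closing replaces $f$ by $\Phi=f+u'/(1-u)$, and $|\Phi-f|\le1/\eta$. The law of $\Phi$ does not change when the mirror passes a scatterer, because a scatterer backed by an ideal mirror is again an ideal mirror with a $z$-independent phase. Inside a layer $\partial_lf=i$ and $\partial_lu=2izu$, so
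$$
\partial_l(\Phi-il)=\frac{2iu}{1-u}+\frac{2izu'}{(1-u)^2}.
$$

Take $\varphi(w)=(|w|-\varrho)_+^2$, which is convex with a 2-Lipschitz gradient. The function $\varphi(f-il+\omega u'/(1-\omega u))$ is subharmonic in $\omega$, so its phase average is nondecreasing in $|\omega|$. Setting $\omega=0$ gives $\langle\varphi(f-il)\rangle\le\langle\varphi(\Phi-il)\rangle$. Setting $\omega=e^{2iz\,dl}$ shows that the last term above cannot increase $\langle\varphi(\Phi-il)\rangle$.

The term $2iu/(1-u)$ has zero phase average, so we may subtract $\nabla\varphi(f-il)$ from the gradient multiplying it. Its contribution is then at most the phase average of $4|uu'|/|1-u|^2$, which is $4|uu'|/(1-|u|^2)\le2/\eta$. Both gradients vanish unless $|f-il|>\varrho-1/\eta$. Thus
$$
\partial_l\langle\varphi(\Phi-il)\rangle\le\frac2\eta\Pr\big(|f-il|>\varrho-1/\eta\big), \tag{10}
$$
with $\Phi=0$ at $l=0$. The choice $\varrho=0$ gives the first bound in (9). For $\varrho=9/(8\eta)$, that bound makes the probability in (10) at most $128\eta l$, which gives the second.

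We use (9) through a deterministic observation. Suppose that at $w=k_0+i\eta$
$$
\eta|F(w)|\le3/2 . \tag{11}
$$
Then *at most one QNM lies within $\eta/10$ of $k_0$, and $F$ minus its pole term is $O(1/\eta)$ for $|z-k_0|\le\eta/20$.* Indeed, each such QNM contributes more than $3/4$ to $\eta\,{\rm Im}F(w)$. The remainder is $O(1/\eta)$ at $w$. On the segment from $w$ to $k_0$ and in the disc, its derivative is at most $C\sum|z_n-w|^{-2}\le C\,{\rm Im}F(w)/\eta\le C/\eta^2$.

The second ingredient is the reflection amplitude $R$ of a semi-infinite medium at $\eta>0$. The law of $|R|$ is invariant under $R\to(r+v)/(1+rv)$, where $v=e^{i\theta-2\eta d}R$. Put
$$
\alpha=4\eta/\tau,\qquad x(v)=\frac{|v|^2}{1-|v|^2},\qquad H(v)=-\ln|v|^2=\ln(1+1/x).
$$
The invariant area on the unit disc is $d\sigma=dx\,d(\arg v)/2\pi$. The invariant Laplacian acts on radial functions as $\Delta=\partial_x\,x(1+x)\,\partial_x$. Let $K$ and $Q$ average a function over the steps $v\to(v+w)/(1+\bar vw)$. For $K$, the step $w$ is isotropic with $|w|=|r|$. For $Q$, it has the probability law $\lambda^{-1}\langle\ln^+|r/w|^2\rangle\,d\sigma(w)$. Green's formula reads $K-1=\lambda Q\Delta$.

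For radial $g$, stationarity gives $\langle(K-1)g(v)\rangle=\langle g(R)-g(v)\rangle$. Inside a layer $\partial_lx=-4\eta x(1+x)$. With $\psi=\Delta g$ we obtain the exact identity
$$
\langle Q\psi(v)\rangle=\alpha\Big\langle\int_0^{x_*}\psi\,dx\Big\rangle,\qquad x_*=x(e^{-2\eta d_*}R). \tag{12}
$$
One step takes $x$ to at most $C(x+s^2)$. Choosing for $\psi$ the indicator of $x<C(y+s^2)$, we find
$$
\Pr(x(v)<y)\le C\alpha(y+s^2). \tag{13}
$$
The same bound holds for $R$ and $x_*$, since $x(R)\ge x_*\ge x(v)$.

If $|R|<y\le s$, the preceding $v$ has $x(v)\le Cs^2$ and $|r+v|<2y$. The latter condition has phase probability at most $C(y/|r|)^\nu$, so $\Pr(|R|<y)\le C\alpha y^\nu$. Together with (13), this gives for all $\alpha,y>0$
$$
\Pr(H(R)>y)\le C\alpha\,e^{-cy}/y . \tag{14}
$$

We next show that, as $\alpha\to0$,
$$
\langle H(R)\rangle=\alpha\,[\ln(1/\alpha)+a(s_\infty)+o(1)]. \tag{15}
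$$
Write $\langle H(R)\rangle=\langle QH(v)\rangle+\langle(K-Q)H(v)\rangle$. By (12),
$$
\langle QH(v)\rangle=\alpha\langle\ln(1+x_*)+x_*\ln(1+1/x_*)\rangle .
$$
Equation (12) with $\psi=1$ gives $\langle\alpha x_*\rangle=1$. Together with (13), this makes $\alpha x_*$ tight in $(0,\infty)$ and $\ln[\alpha(1+x_*)]$ uniformly integrable. If $Z$ is a limit of $\alpha x_*$ in law, then $\langle QH\rangle=\alpha[\ln(1/\alpha)+\langle\ln Z\rangle+1+o(1)]$.

For the other term, the average of $H$ over steps of fixed modulus $|w|$ is $H(v)-\ln^+|w/v|^2$. Hence $(K-Q)H$ is continuous and vanishes for $|v|\ge s$. It is also uniformly bounded, because $KH$ and $QH$ both equal $-\ln s^2+O(1)$ for $|v|<s$.

If $s_\infty=0$, this term is $O(\alpha s^2)$ by (13). Neither a step nor the passage through one layer changes $\alpha x$ in the limit. Equation (12) with $\psi=e^{-y\alpha x}$ then becomes $\langle e^{-yZ}\rangle=\langle1-e^{-yZ}\rangle/y$. So $Z$ is exponentially distributed, as is known for white noise [10], and $\langle\ln Z\rangle=-\gamma$. This gives (15) with $a(0)=1-\gamma$.

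If $s_\infty>0$, the recursion for $V=(1-|R|^2)/\alpha$ tends to $V\to P(V+\lambda d/d_0)$. Since $\langle\ln P\rangle=-\lambda<0$, its only stationary law is that of the series in (3). Thus $1/Z=V+\lambda d_*/d_0$.

By (13), the law of $v$ divided by $\alpha$ has vague limit points on the open disc. Each is rotation invariant and $K$-invariant. Smoothing it with any radial bump gives a function that is bounded, again by (13). Furstenberg's theorem [11] states that a bounded function on the hyperbolic plane is harmonic if it is invariant under an absolutely continuous isotropic law of steps. We apply this to $K^2$. Radial harmonic functions are constant, so the limit is a multiple of $d\sigma$. Equation (12) with compactly supported $\psi$ shows that the multiple is one. Finally, $\int\ln^+|w/v|^2d\sigma(v)=-\ln(1-|w|^2)$, and averaging over the two laws of $w$ gives
$$
\int(K-Q)H\,d\sigma=\frac{\langle{\rm Li}_2(r^2)+\frac12\ln^2(1-r^2)\rangle}{\lambda}-1-\lambda .
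$$
This completes the proof of (15).

The third ingredient is the decoupling of the edges. Close a block of $m$ scatterers by an ideal mirror, at real $k$. The derivative of the reflected phase with respect to the mirror phase is $T/|1-u|^2\ge T/4$. By the chain rule it is also a product of $m$ independent factors $P_j$. Comparison of the power series in $r^2$ gives $\langle P^{1/2}\rangle\le\langle(1-r^2)^{1/4}\rangle\le e^{-c\lambda}$. Hence $\langle|t|\rangle\le2e^{-c\lambda m}$. By subharmonicity the same bound holds for $\eta>0$.

Take $m=\lceil\ln^2\tau/\lambda\rceil$. Call the first $m$ layers block 1, the next $m$ block 2, and the rest block 3. Continue the first and the last $m$ layers inward by two independent semi-infinite media. Let $\tilde R_-$ and $\tilde R_+$ be the resulting independent reflection amplitudes, and put $H_\pm=H(\tilde R_\pm)$. For $\tau^{-3}\le\eta\le\tau^3$,
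$$
h\doteq\tfrac12(H_-+H_+),\qquad F\doteq F^{12}+F_{\rm b},\qquad F_{\rm b}\equiv F^{23}-F^{2}, \tag{16}
$$
where superscripts label blocks. The sign $\doteq$ means that the error, and the probability of an exceptional event on which it is uncontrolled, decay faster than any power of $\tau$. The essential point is that $F_{\rm b}$ is *independent* of $\tilde R_-$. A mirror-image decomposition holds at the right edge.

The first relation follows because (5) gives $t\doteq0$ and $R_\pm\doteq\tilde R_\pm$, while (14) controls small $|\tilde R_\pm|$. The error in the second is the difference between the values of $u'/(1-u)$ for $u=R_+^1R_-^{23}$ and $u=R_+^1R_-^{2}$. By (5), the difference $\delta u$ of these two amplitudes obeys $\langle|\delta u|\rangle\le C\langle|\delta u|^{1/2}\rangle\le Ce^{-c\lambda m}$. Cauchy's formula bounds $\delta u'$, and the uniform phase controls the denominators.

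The exceptional events do not affect any average below. Indeed, the root-mean-square value of each term of $h$ over $|k|\le\eta$ is at most $C\eta\,{\rm Im}(z_n-i\eta)^{-1}$. Thus $\langle h^2\rangle\le C\eta^2\langle|F|^2\rangle$, which grows at most as a power of $\tau$, and the Cauchy–Schwarz inequality applies.

We can now find the mean density $\mu(\Gamma)$ of QNMs broader than $\Gamma$, by the method of Refs. [5,12]. Integrating (6) over $k$ gives $\langle h\rangle=2\pi\int_0^\eta\mu(\Gamma)\,d\Gamma$. Since $\mu$ is monotone, the asymptotic form given by (15) and (16) may be differentiated. For fixed $\Gamma$,
$$
\mu(\Gamma)=\frac{2}{\pi\tau}\Big[\ln\frac{\tau}{4\Gamma}+a(s_\infty)-1+o(1)\Big]. \tag{17}
$$
Equation (14) also gives $\langle H\rangle\le C\ln(2+\alpha)$, so $\mu(\tau^2)=O(\tau^{-2}\ln\tau)$. Modes broader than $\tau^2$ can be ignored.

We divide the remaining modes into narrow ($\Gamma\le\delta$), broad ($\Gamma>M$) and intermediate ones, with $\delta$ small and $M$ large. Consider a cell of modes whose widths are comparable to $\eta$ and for which $|k_n-k_0|\le\eta$. Each contributes at least a constant to $h(k_0+i\eta)$. Outside the exceptional event, the number $n$ of modes in the cell therefore obeys
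$$
n\le C(\hat H_-+\hat H_+),\qquad \hat H\equiv H\,1_{H>c},\qquad\langle\hat H_\pm\rangle\le C\eta/\tau . \tag{18}
$$

For the narrow modes, use cells $\varepsilon/2<\Gamma_n\le\varepsilon$, $|k_n-k_0|\le\varepsilon$, with $\varepsilon=\delta,\delta/2,\dots$. Put $\eta=C_0\varepsilon$, with $C_0$ a large constant. At $k=k_n\pm\Gamma_n$ a mode contributes $\pm1/(2\Gamma_n)$ to $G$. If (11) holds, all other modes together contribute $O(1/\eta)$, so there is a TR between these two points. The TRs so obtained are distinct, since overlapping intervals would put two QNMs within $\eta/10$ of the centre of the larger cell.

If (11) fails, then $\eta|F_{\rm b}|>1/12$ or $\eta|F^{12}|>4/3$. By (9), these events have probabilities $O(\eta)$ and $O(\eta^2m^2/N^2)$. The first is independent of $H_-$. For the second we use $H_-\le\ln^2\tau$, which by (14) fails only on an exceptional event. Treating $H_+$ in the same way, we find that the mean number of modes lost per cell is at most
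$$
C\eta^2/\tau+C\eta^2\tau^{-2}\ln^6\tau .
$$
Dividing by the cell length and summing down to $\varepsilon\simeq\tau^{-2}$ gives a lost density $O(\delta/\tau)$. At this last scale we include all $\Gamma_n\le\varepsilon$ in the cell and use $n\le2\eta|F|$. By (9), the density lost there is $O(\tau^{-2})$.

For the broad modes, use cells $\eta<\Gamma_n\le2\eta$, $|k_n-k_0|\le\eta$, with $\eta=M,2M,\dots$ up to $\tau^2$. Suppose that ${\rm Im}F\ge1/2$ and $h\le\eta^{1/3}$ at $k_0+i\eta$. By Harnack's inequality, ${\rm Im}F\ge c$ in the rectangle $|{\rm Re}\,z-k_0|\le2\eta$, $\eta/2\le{\rm Im}\,z\le3\eta$. The function $B$ has $O(\eta^{1/3})$ zeros within $\eta/4$ of this rectangle. Removing their factors from (6) and applying Harnack's inequality to the rest, we obtain in the rectangle
$$
|B'/B|\le\sum|z-\bar z_n|^{-1}+C\eta^{-2/3},
$$
where the sum runs over those zeros.

By (7), ${\rm Im}\,G<0$ there, except in $O(\eta^{1/3})$ discs of radius $O(\eta^{1/3})$. For each mode of the cell, $\bar z_n$ thus belongs to a component of the set $\{{\rm Im}\,G\ge0\}$, poles included, of diameter $O(\eta^{2/3})$. On a contour closely surrounding this component, $G$ does not wind. The component therefore contains as many zeros of $(1/T)'$ as of $1/T$. Different components are disjoint, so each mode is assigned its own complex zero.

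By (14), the modes lost because $h>\eta^{1/3}$ number at most $C(\eta/\tau)e^{-c\eta^{1/3}}$ per cell on average. Since ${\rm Im}F^{12}>0$, the inequality ${\rm Im}F<1/2$ requires ${\rm Im}F_{\rm b}<2/3$. This event is independent of $H_-$. By (9) it has probability $O(1/\eta+1/N)$, where the last term accounts for fluctuations of the length. Using (18) and summing over the scales, we find a lost density $O(1/(M\tau))+o(1/\tau)$.

Together with (8) and (17), these two counts already prove (1) with $A+o(1)$ replaced by $O(1)$. The constant is fixed by the intermediate modes, for which we need the statistics of their neighbours.

From $|(1-w)e^w|\le e^{|w|^2/2}$ and $\sum|z_n-i|^{-2}\le{\rm Im}F(i)$ we have
$$
|t(i)/t(z)|\le\exp\big[(|z-i|+\tfrac12|z-i|^2)\,|F(i)|\big].
$$
By Vitali's theorem, convergence of $F$ in the upper half-plane implies locally uniform convergence of $t(i)/t(z)$ in the whole plane. The QNMs, $|B|$ and $G$ then converge as well. We claim that, in law,
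$$
F\to F_\infty=\sum_j\frac1{q_j-z}, \tag{19}
$$
where the $q_j$ are real Poisson points of density $1/\pi$, summed symmetrically.

Limit points exist by (9). Since $\langle h\rangle\to0$, each is real on the real axis and has only real poles, with residue $-1$ when counted with multiplicity. By (9) it tends to $i$ in mean square as $\eta\to\infty$. Its poles therefore have density $1/\pi$, and it has no term linear in $z$.

Following Minami [9], cut the sample into a fixed number $J$ of equal blocks. The junction terms $u'/(1-u)$ vanish in probability, because $|u|\to1$. The limiting poles are thus a superposition of $J$ independent processes of density $1/(\pi J)$. By (9), configurations with two or more points in a fixed interval contribute $O(J^{-2})$ to the mean count of each. Letting $J\to\infty$ shows that the superposition is Poisson. The limit can differ from $F_\infty$ only by a real constant, which vanishes because both tend to $i$ as $\eta\to\infty$. This proves (19). The same limit holds for $F_{\rm b}$, since the contribution of block 2 tends to zero by (9).

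Now take the cell $\delta<\Gamma_n\le M$, $|k_n|\le1$, allowing the constants to depend on $\delta$ and $M$. A mode in this cell requires $H_-(i)>c$ or $H_+(i)>c$. Each event has probability $O(1/\tau)$, and both occur with probability $O(\tau^{-2})$. Restrict the probability measure to the first event and multiply it by $\tau$.

By (9), $F^{12}$ satisfies (11) at $w=i\ln\tau$, except with probability $o(1/\tau)$. Hence $F^{12}=1/(\zeta-z)+o(1)$ on compact sets, where $\zeta=\infty$ is allowed. Pass to a joint subsequential limit of $\tilde R_\pm$, $\zeta$ and $F_{\rm b}$. By independence, $|\tilde R_+|=1$ in this limit, and $F_{\rm b}$ is a copy of $F_\infty$ independent of $\tilde R_-$. Equation (16) gives
$$
F=\frac1{\zeta-z}+F_\infty,\qquad|\tilde R_-(z)|=|B(z)|=\Big|\frac{z-\bar\zeta}{z-\zeta}\Big| .
$$
Since $|\tilde R_-(i)|<1$, the point $\zeta=k_\zeta-i\Gamma$ is finite, nonreal and determined by $\tilde R_-$. It is therefore independent of the $q_j$.

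By (14) and (18), the number of modes in the cell is uniformly integrable for the rescaled measures. So (17) fixes the intensity of $\zeta$ in the cell, summed over both edges, as $2\,dk_\zeta\,d\Gamma/(\pi\Gamma)$. The problem has been reduced to one leaky mode among infinitely narrow ones:
$$
G(z)=U(z)+\frac{z-k_\zeta}{(z-k_\zeta)^2+\Gamma^2},\qquad U(z)=\sum_j\frac1{z-q_j}. \tag{20}
$$

If only $n$ of the $q_j$ are kept, $G$ has $n+1$ zeros, of which at least $n-1$ are downward crossings between poles. There is therefore also a nonreal zero or a real zero with $G'\ge0$. It lies in the Jensen disc $|z-k_\zeta|\le\Gamma$ [13], because outside this disc every term has negative imaginary part for $\eta>0$ and negative slope for $\eta=0$. Such a zero survives as $n\to\infty$. The same count excludes two simple upward crossings.

To locate the real zeros, put $S=-U'=\sum(k-q_j)^{-2}$. The equation $G(k)=0$ means that $1/(k-\zeta)=-U(k)-iy$ for some $y>0$. In the variables $(k,y)$,
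$$
\Gamma=\frac{y}{U^2+y^2},\qquad G'=y^2-U^2-S,\qquad dk_\zeta\,d\Gamma=\frac{|G'|\,dk\,dy}{(U^2+y^2)^2}. \tag{21}
$$
Multiple real zeros occur only for $\zeta$ on a curve, which has measure zero. The leaky mode thus produces one TR with some probability $p(\Gamma)$, and otherwise it produces a complex zero.

Either outcome persists at large finite $\tau$, by Hurwitz's theorem. It has not been attached to another mode, because all other nearby QNMs, together with their TRs, converge to the poles $q_j$. Fatou's lemma and the two preceding counts give
$$
\begin{aligned}
n_{\rm res}&\ge\frac1\pi-\mu(\delta)+\frac2{\pi\tau}\int_\delta^Mp\,\frac{d\Gamma}\Gamma-\frac{C\delta+o(1)}\tau,\\
n_{\rm c}&\ge\mu(M)+\frac2{\pi\tau}\int_\delta^M(1-p)\,\frac{d\Gamma}\Gamma-\frac{C/M+o(1)}\tau,
\end{aligned} \tag{22}
$$
with $C$ independent of $\delta$ and $M$. By (17), the main terms add up to $1/\pi+o(1/\tau)$. By (8), the first line is therefore an equality up to $[O(\delta+1/M)+o(1)]/\tau$.

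It remains to evaluate the integral of $p$. By stationarity and the change of variables (21),
$$
\begin{aligned}
\int_\delta^\infty p\,\frac{d\Gamma}{\Gamma}
&=\Big\langle\int_{\Gamma>\delta}\frac{(y^2-U^2-S)_+}{y\,(y^2+U^2)}\,dy\Big\rangle\\
&=\ln\frac1\delta-\frac12-\frac12\int_1^2\langle\ln(S+yU^2)\rangle\,dy+o(1)
\end{aligned} \tag{23}
$$
as $\delta\to0$. The limit may be taken inside the average, because the inner integral differs from $\ln(1/\delta)$ by at most $C+|\ln(S+U^2)|$. This bound is integrable, since $U$ is a Cauchy variable and $S$ is a positive stable variable of index $1/2$.

To calculate the last average, consider $Y=\sum_j(\xi_j+\sqrt y\,\xi)/q_j$. For fixed $q_j$ it is Gaussian with variance $S+yU^2$. For fixed $\xi$ it is a Cauchy variable of half-width $\chi(\sqrt y\,\xi)$, by Campbell's formula and $\int[1-\cos(b/q)]\,dq=\pi|b|$. We compute $\langle\ln|Y|\rangle$ in both ways, using $\langle\ln|\xi|\rangle=-(\gamma+\ln2)/2$, and obtain
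$$
\tfrac12\langle\ln(S+yU^2)\rangle=\tfrac12(\gamma+\ln2)+\langle\ln\chi(\sqrt y\,\xi)\rangle . \tag{24}
$$
Insert (17), (23) and (24) into (22). Letting first $\tau\to\infty$, and then $\delta\to0$ and $M\to\infty$, gives Eqs. (1) and (2).

We turn to the ballistic limit (4). On the real axis $1/T=1+|R_-/t|^2$. Expanding the product of transfer matrices expresses $(R_-/t)\prod_j(1-r_j^2)^{1/2}$ as a sum over subsets with an odd number of scatterers. The terms are orthogonal under the phase average. Those with three or more reflections have total mean square $O(\tau^3)$, locally uniformly in $z$. By the central limit theorem, up to a constant phase,
$$
\frac{R_-}{t\sqrt\tau}\to\beta(z)=\int_0^1e^{iz(2l-1)}\,dW(l)
$$
in law, locally uniformly in the plane. Here $W$ is a circular complex Brownian motion.

The entire function $[\beta(z)\overline{\beta(\bar z)}]'$ is the Fourier transform of a distribution whose support spans $[-2,2]$, so its zeros have density $2/\pi$. Its real zeros are almost surely simple by Bulinskaya's lemma [14], since its value at a point has a bounded probability density. Hurwitz's theorem and Fatou's lemma bound the lower limits of $n_{\rm res}$ and $n_{\rm c}$ from below by their values for $\beta$. These values saturate (8), so $n_{\rm res}$ converges to the density of minima of $|\beta|$.

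Normalize the real and imaginary parts of $\beta$ to unit variance. Their second and fourth spectral moments are $1/3$ and $1/5$. Rotate $\beta$ so that at a given point it equals its modulus $b$, which has density $be^{-b^2/2}$. There $\frac12(|\beta|^2)'=b\,{\rm Re}\beta'$, and when this vanishes,
$$
\tfrac12(|\beta|^2)''=\tfrac13\big(\xi_1^2-b^2+2b\,\xi_3/\sqrt5\big).
$$
The Kac–Rice formula [14] gives the density of extrema as
$$
\frac13\sqrt{\frac3{2\pi}}\int_0^\infty e^{-b^2/2}\big\langle|\xi_1^2-b^2+2b\,\xi_3/\sqrt5|\big\rangle\,db .
$$
Half of them are minima, which proves (4). The slightly smaller value $\sqrt{2/5}$ in [1–3] comes from applying a root-counting formula for Gaussian sums [15] to $dT/dk$. That derivative is quadratic in the reflection coefficients and is not Gaussian.

In summary, we have determined the ratio of the numbers of TRs and QNMs of a random stack at both ends of the crossover from ballistic to localized transport. It starts at $0.641$ and approaches one according to Eq. (1). The number of QNMs missing from the transmission spectrum, per unit wave number, is $(2\ell/\pi)[\ln(L/\ell)+A+o(1)]$. It grows without bound, whereas a hidden fraction proportional to $\ell/L$ would make it saturate. For weak scatterers at $L=10\ell$, the two explicit terms give a hidden fraction of $0.33$, close to the ballistic $0.36$. Although Eq. (1) is only asymptotic, this suggests why the simulations in [1,2] showed such a wide plateau. The form of the crossover at $L\sim\ell$ remains open.

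---

[1] Y. Bliokh, V. Freilikher, and F. Nori, arXiv:1407.1956 (2014).

[2] Y. P. Bliokh, V. Freilikher, Z. Shi, A. Z. Genack, and F. Nori, New J. Phys. **17**, 113009 (2015).

[3] A. Eisenbach, Y. Bliokh, V. Freilikher, M. Kaveh, and R. Berkovits, arXiv:1602.05009 (2016).

[4] M. Terraneo and I. Guarneri, Eur. Phys. J. B **18**, 303 (2000); H. Kunz and B. Shapiro, Phys. Rev. B **77**, 054203 (2008).

[5] Y. V. Fyodorov and J. Meibohm, arXiv:2511.13574 (2025); Y. V. Fyodorov, arXiv:2608.15562 (2026).

[6] M. Stoiciu, J. Approx. Theory **139**, 29 (2006); E. B. Davies and B. Simon, *ibid.* **141**, 189 (2006); F. Klopp, Anal. PDE **9**, 259 (2016).

[7] S. O. Rice, Bell Syst. Tech. J. **24**, 46 (1945).

[8] B. Ya. Levin, *Lectures on Entire Functions* (AMS, Providence, 1996).

[9] N. Minami, Commun. Math. Phys. **177**, 709 (1996); R. Killip and M. Stoiciu, Duke Math. J. **146**, 361 (2009).

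[10] V. Freilikher, M. Pustilnik, and I. Yurkevich, Phys. Rev. Lett. **73**, 810 (1994); P. Pradhan and N. Kumar, Phys. Rev. B **50**, 9644 (1994).

[11] H. Furstenberg, Ann. Math. **77**, 335 (1963).

[12] L. Chen, S. M. Anlage, and Y. V. Fyodorov, Phys. Rev. Lett. **127**, 204101 (2021).

[13] J. L. Walsh, Ann. Math. **22**, 128 (1920).

[14] J.-M. Azaïs and M. Wschebor, *Level Sets and Extrema of Random Processes and Fields* (Wiley, Hoboken, 2009).

[15] A. Edelman and E. Kostlan, Bull. Am. Math. Soc. **32**, 1 (1995).
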